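\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}
\title{Transmission and Reflection in the Stadium Billiard:\\ Anomalous exponents and exact tails for holes of finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transport through the stadium billiard with one hole on a semicircle and another on a straight wall, on a semicircle, or ending where the two meet. In the last position we find a new form of asymmetric transport. The two reflection probabilities and the transmission probability decay with three different exponents, $2$, $4.12\ldots$ and $3.06\ldots$. With both holes away from the straight walls, the total tail has an explicit coefficient that does not depend on the holes. For a hole in a straight wall we prove the asymmetry found by Dettmann and Georgiou and obtain the next order, which is a staircase in time. The results are proved for the deterministic billiard with holes of fixed size.
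\end{abstract}
\maketitle

A billiard describes a point particle that moves freely in a bounded region and reflects specularly at its wall \cite{CM}. Removing parts of the wall turns it into a model of leakage and scattering \cite{APT}, realised in microwave resonators \cite{SS} and ballistic quantum dots \cite{Marcus}. The stadium is the standard chaotic example. It is ergodic and hyperbolic \cite{Bu}, but trajectories can linger near the bouncing ball orbits perpendicular to its straight walls, and these govern escape at long times.

Dettmann and Georgiou computed the $1/t$ tail of the survival probability for a hole in a straight wall \cite{DG09}. They then added a hole on a semicircle \cite{DG11} and argued, with numerical support, that reflection at the first hole decays as $D/t^2$, with $D$ explicit, while the other channels decay exponentially. In that geometry a nearly vertical trajectory visits a semicircle only once before it escapes. Without a hole in a straight wall it can return arbitrarily often, a case left open in \cite{DG09}. Its angle then performs a multiplicative random walk, described by Armstead, Hunt and Ott \cite{AHO} and made precise for the closed stadium by B\'alint and Gou\"ezel \cite{BG}. The same cascade underlies the sharp correlation estimates of \cite{CZ08,BMT}. Appelbe \cite{App} observed numerically that the tail changes abruptly when a hole leaves the straight wall. Polynomial escape rates have been proved for intermittent maps \cite{DF,Su}, but we know of no proof of the open stadium formulas, and of no result for a hole that ends exactly where the straight wall does.

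Here we treat all three positions of the first hole. We show that \textbf{a hole ending at the straight wall absorbs a fixed fraction of the cascade on each round trip, and thereby changes the exponents}. The new exponents solve a moment equation of the kind familiar from the Kesten--Goldie theory of random products \cite{KG}. We do not assume a random model, and control the corrections to it in the billiard itself.

Take the speed and the radius of the semicircles to be $1$, and the straight walls to be $[-a,a]\times\{\pm1\}$. Their four endpoints are the \emph{junctions}. The holes $H_1,H_2$ are disjoint closed boundary intervals of lengths $h_1,h_2>0$. Throughout, $H_2$ lies on a semicircle and contains no junction. Flux is measured by arc length times the differential of the sine of the angle of incidence. Let $\Phi_{ij}(t)$ be the flux of trajectories that enter through $H_i$, leave through $H_j$ and have dwell time $T>t$. In the notation of \cite{DG11}, $\Phi_{ij}=2h_i\wp_i^jP_i^j$. Time reversal gives $\Phi_{12}=\Phi_{21}$, and we write $\Phi=\sum_{i,j}\Phi_{ij}$. Positive constants $c,C$ may depend on the geometry and change from line to line. Let $z=2.06\ldots$ be the positive root of
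\begin{equation}\label{z}
\sinh(z\ln3)=\frac{4z}{\sqrt3},
\end{equation}
and put
\begin{equation}
\omega=\tfrac34\ln3,\qquad A_p=16a^2\,\frac{(1+\omega)(1+p\omega)}{1-p\omega^2}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{The following hold as $t\to\infty$.}

(A) \emph{Let $H_1=[h^-,h^+]$ lie in a straight wall, with $L_\pm=a\mp h^\pm>0$. Then $\Phi_{12}$ and $\Phi_{22}$ are $O(e^{-ct})$. For $t$ at distance at least $C/t$ from the multiples of $4$,}
\begin{equation}\label{A}
\Phi_{11}(t)=\frac{(4+3\ln3)(L_+^2+L_-^2)}{\big(4\lfloor t/4\rfloor-t_0\big)^2}+O(t^{-4}),\qquad t_0=\frac{49}{12}+\frac{8}{12+9\ln3}.
\end{equation}

(B) \emph{Let $H_1$ lie on a semicircle and contain exactly one junction. Then}
\begin{equation}\label{B}
\Phi_{11}(t)\sim A_{1/3}\,t^{-2},\qquad \Phi_{12}(t)\le Ct^{-1-z},\qquad \Phi_{22}(t)\le Ct^{-2z}.
\end{equation}
\emph{If $h_1$ is below a positive threshold depending on $a$ and $H_2$, then also $\Phi_{12}(t)\ge ct^{-1-z}$ and $\Phi_{22}(t)\ge ct^{-2z}$.}

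(C) \emph{Let $H_1$ lie on a semicircle and contain no junction, or be absent. Then}
\begin{equation}\label{C}
\Phi(t)\sim A_1t^{-2}=16a^2\,\frac{4+3\ln3}{4-3\ln3}\;t^{-2}.
\end{equation}
\medskip

The leading order of (\ref{A}), divided by $2h_1$, is the $D/t^2$ of \cite{DG11}. The ratio in (\ref{C}) is the one that appears in the limit theorem of \cite{BG} for the closed stadium. Only the two lower bounds in (B) restrict the size of a hole. Some restriction is needed there: if $H_1$ covers almost a whole semicircle, only nearly vertical trajectories survive at that end, and they cannot reach $H_2$.

We first reduce the flow to a map. Call the half-discs \emph{caps} and their diameters \emph{mouths}. A trajectory alternates between \emph{flights} from one mouth to the other and \emph{visits} to a cap. A visit lasts at most $\pi+4$, since its complete chords subtend disjoint arcs. An \emph{arrival} is the state at the end of a flight, and $F$ maps each arrival to the next in the closed stadium.

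A flight at angle $\theta$ to the vertical lasts $\ell=2a/\sin\theta$. We say that it has \emph{level} $n$ if it hits the straight walls $n-1$ times. Let $2\xi$ be the vertical distance to the wall ahead when it ends, and $2\eta$ the distance to the wall behind when it starts. Unfolding the reflections gives
\begin{equation}\label{unfold}
a\cot\theta=n-\xi-\eta,\qquad 0<\xi,\eta<1 .
\end{equation}
Thus $\ell=2n+O(1)$, and time reversal exchanges $\xi$ and $\eta$. The arrivals of level $n\ge2$ form four unit squares, or \emph{cells}, one for each junction towards which the flight may be heading. The flux through the mouths is $F$-invariant, and on each cell it is
\begin{equation}\label{mu}
d\mu=2\sin\theta\,d\theta\,d\xi=2a^2n^{-3}\big(1+O(1/n)\big)\,d\xi\,d\eta .
\end{equation}
Flux is preserved between cross-sections. So the flux of a family of trajectories is at most the measure of any set containing an arrival from each, with equality if the set consists of exactly one arrival from each.

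For $\theta<\pi/6$ a visit can be solved exactly. By symmetry let the flight head for the upper right junction, and measure angles clockwise from the upward vertical. Angular momentum about the centre of the cap is conserved, so all collisions have the same angle of incidence $\psi\in(-\theta,\theta)$, where $\sin\psi=(1-2\xi)\sin\theta$. The first is at polar angle $\theta-\psi$. Each collision advances both the polar angle and the direction by $\pi-2\psi$. The second point, at $\pi+\theta-3\psi$, lies on the semicircle exactly when $\psi>\theta/3$, and the third, at $\theta-5\psi$, then does not. With $b$ the number of collisions and primes denoting the next flight,
\begin{equation}\label{cap}
\theta'=\begin{cases}\theta-2\psi,& b=1,\ \psi<\theta/3,\\ 4\psi-\theta,& b=2,\ \psi>\theta/3,\end{cases}
\qquad (1-2\eta')\sin\theta'=(-1)^b\sin\psi .
\end{equation}
All collisions are within $2\theta$ of a junction. Up to $O(\theta^2)$, the ratio $\theta'/\theta$ is
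\begin{equation}\label{s}
s_1(\xi)=4\xi-1\quad(\tfrac13<\xi<1),\qquad s_2(\xi)=3-8\xi\quad(0<\xi<\tfrac13),
\end{equation}
and each branch covers the interval $(\frac13,3)$.

Identifying an arrival with the collision that follows it turns $F$ into the usual induced map of the stadium. This map is ergodic and has a Young tower with exponential tails \cite{Mar,CZ05}. We import three standard facts. In the last two, an unstable curve is a smooth curve tangent to the unstable cones, and length is measured in collision coordinates.

(E) \emph{If $N(x)$ counts the visits from the arrival $x$ up to the first that meets $H_2$, then $\mu(N>k)\le Ce^{-ck}$.} This is the exponential large deviation bound for such towers \cite{LD}, applied to $F^2$ on one cap and to a nonnegative Lipschitz function supported on first collisions inside $H_2$.

(G) \emph{There is $q\in(0,1]$ with the following property. On an unstable curve $W$ with bounded curvature, the points $x$ for which $F^kx$ is within $\varepsilon$ of an end of its smooth component of $F^kW$ have total length at most $C\varepsilon^q$, uniformly in $k$ and $W$.} This is the growth lemma (\cite{CZ05} and \cite[Ch.~8]{CM}). It is usually stated with $q=1$, but any positive exponent will do.

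(D) \emph{Almost every point of an unstable curve has a dense forward orbit that meets no junction.} Indeed, almost every point has a local stable manifold, the stable foliation is absolutely continuous, and $F$ is ergodic \cite[Ch.~8]{CM}.

We begin with (A), placing $H_1$ in the lower wall. Choose $\theta_0$ so small that $4\tan3\theta_0<h_1$, and that visits next to flights with $\theta<3\theta_0$ obey (\ref{cap}) and miss $H_2$. Collisions with the lower wall are $4\tan\theta$ apart, so a flight with $\theta<3\theta_0$ cannot pass $H_1$. Suppose that a trajectory crosses a mouth with $\theta<\theta_0$. By (\ref{cap}) or its time reverse, the flight on the other side of that visit has angle below $3\theta_0$. The trajectory therefore runs from $H_1$ to a cap and directly back to $H_1$. For every other trajectory $T$ is at most $C$ times one plus the number of its arrivals, so by (E) these contribute $O(e^{-ct})$. This proves the bounds on $\Phi_{12}$ and $\Phi_{22}$.

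Consider the direct trajectories on the side where the remaining wall has length $L$. They correspond one to one to arrivals with small $\theta$ at that mouth. Let $Y$ be the vertical distance travelled from the last lower collision to the mouth, and $Y'$ that from the mouth to the next lower collision. Then $Y$ is $2-2\xi$ or $4-2\xi$, and $Y'$ is $2-2\eta'$ or $4-2\eta'$, according to the direction of motion. The visit lasts $\kappa+O(\theta^2)$, where $\kappa=2\xi+2\eta'+2(b-1)$. We have $Y+\kappa+Y'=4e$, with $e=1$ for a single collision near the upper junction and $e=2$ in the other three cases. Put
\[
\alpha=\tfrac14(L\cot\theta-Y),\qquad \alpha'=\tfrac14(L\cot\theta'-Y').
\]
The two legs cover vertical distances $Y+4\lceil\alpha\rceil$ and $Y'+4\lceil\alpha'\rceil$. Multiplying by $\sec\theta$ and $\sec\theta'$ gives
\begin{equation}\label{comb}
T=4\big(\lceil\alpha\rceil+\lceil\alpha'\rceil+e\big)+O(1/T).
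\end{equation}
For the times allowed in (A), and $k=\lfloor t/4\rfloor$, the condition $T>t$ is therefore $\lceil\alpha\rceil+\lceil\alpha'\rceil\ge k+1-e$.

This staircase region differs from the half-plane $\alpha+\alpha'>k-e-\frac12$ by triangles of area $\frac18$, alternately added and removed. In each of the four cases $(\alpha,\alpha')$ are smooth coordinates. Near the staircase the density of $\mu$ in these coordinates is $O(t^{-4})$ and its gradient is $O(t^{-5})$. Pairing the $O(t)$ triangles, with $O(1)$ left over at the ends, shows that using the half-plane costs $O(t^{-4})$. The half-plane is
\[
L(\cot\theta+\cot\theta')>4k-2-\kappa .
\]
Write $s=\theta'/\theta$. By (\ref{cap}), the two junctions together carry measure $b^{-1}\cos\psi\;\theta\,d\theta\,ds$ on branch $b$. By (\ref{s}) and its time reverse, $\kappa=\kappa_b(s)+O(\theta^2)$ with
\[
\kappa_1=1+\tfrac12(s+s^{-1}),\qquad \kappa_2=\tfrac72-\tfrac14(s+s^{-1}).
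\]
Integrating over $\theta$ gives the flux
\begin{equation}
\sum_{b=1,2}\frac{L^2}{2b}\int_{1/3}^3\frac{(1+s^{-1})^2\,ds}{(4k-2-\kappa_b(s))^2}+O(t^{-4}).
\end{equation}
Now $\int_{1/3}^3(1+s^{-1})^2ds=\frac{16}3+4\ln3$, and the same integral with the extra factor $s+s^{-1}$ is $\frac{176}9+4\ln3$. The total weight in the numerator is thus $(4+3\ln3)L^2$, and the weighted mean of $2+\kappa_b$ is $t_0$. Expanding about this mean and adding the two sides proves (\ref{A}).

In cases (B) and (C) we must follow the cascade through arbitrarily many visits. A \emph{standard curve} is a graph $\eta=f(\xi)$ over an interval, lying in one cell, with $|df/d\xi|\le\frac1{10}$ and $|d^2f/d\xi^2|\le1$. It is \emph{full} if the interval is $(0,1)$. We always equip it with the unnormalised measure $d\xi$. Its unfolded trajectories form a beam diverging from a point within a ninth of a flight of their start, so at high levels it is an unstable curve. The first lemma is the transition law of \cite{BG}, with the error control that we need.

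\medskip\noindent\textbf{Lemma 1.} \emph{Let $W$ be a standard curve of large level $n$. The image under $F$ of its part in branch $b$ is a union of standard curves $W_m$, at most one for each level $m\in[n/3-C,3n+C]$. The image of $d\xi$ on $W_m$ is}
\begin{equation}\label{weight}
\frac{n}{4b\,m^2}\big(1+O(1/n)\big)\,d\xi .
\end{equation}
\emph{The junction for which $W_m$ heads alternates with $m$. If $W$ is full, then $W_m$ exists and is full for every $m\in[n/3+C,3n-C]$.}

\medskip\noindent\emph{Proof.} Put $w=a\cot\theta$. By (\ref{cap}), on each branch $a\cot\theta'/w$ and $\eta'$ are analytic in $(\xi,w^{-2})$, and the first equals $1/s_b(\xi)$ at $w^{-2}=0$. Along $W$ the function $w-n$ is bounded in $C^2$. Hence the branches meet at a single point $\xi=\frac13+O(n^{-2})$, and
\[
\zeta:=a\cot\theta'+\eta'=n/s_b(\xi)+O(1)\quad\text{in }C^2 .
\]
By (\ref{unfold}) the next flight has level $m=\lceil\zeta\rceil$ and $\xi'=m-\zeta$. Since $|ds_b/d\xi|=4b$, the function $\zeta$ is monotone, with $|d\zeta/d\xi|=4bm^2n^{-1}(1+O(1/n))$ and $d^2\zeta/d\xi^2=O(n)$. This gives (\ref{weight}), the range of $m$, and the statement about full curves. It also gives $d\eta'/d\xi'=O(1/n)$ and $d^2\eta'/d\xi'^2=O(n^{-2})$, so the images are standard. Finally, each extra wall collision reverses the final vertical direction. \hfill$\square$
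\medskip

Summing over $b$ gives the kernel $\rho(n,m)=3n/(8m^2)$ on $n/3\le m\le3n$. The two branches contribute to it in the proportions $\frac23$ and $\frac13$, whatever the value of $m$.

In case (B) put $H_1$ at the upper right junction. A high flight heading for that junction is absorbed. One heading for the lower right junction survives exactly when $b=1$. Since the two headings alternate, \textbf{the surviving fraction at the right end is $p=\frac12\cdot\frac23=\frac13$, independently of the change of level}. Nothing is absorbed at high levels at the left end. In case (C) nothing is absorbed at either end, and $p=1$.

Let $G=F^2$ act on arrivals at the left mouth. For $\varphi\ge0$ let $\mathcal L\varphi(x)$ be $\varphi(Gx)$ if the two intervening visits miss the holes, and $0$ otherwise. Write $\overline\varphi(n)$ for the supremum of $\int_W\varphi\,d\xi$ over left standard curves of level $n$, and $\underline\varphi(n)$ for the infimum over the full ones. Two applications of Lemma 1 give, for large $n$,
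\begin{equation}\label{K}
\overline{\mathcal L\varphi}\le K^+\overline\varphi,\qquad \underline{\mathcal L\varphi}\ge K^-\underline\varphi,\qquad
K^\pm(n,n')=\Big[p\int\rho(n,m)\rho(m,n')\,dm\pm\frac{C}{n^2}\Big]_+ ,
\end{equation}
where the matrices $K^\pm$ are restricted to $n/10\le n'\le10n$. Indeed, for fixed $n'$ each intermediate level contributes $O(n^{-2})$, only $O(1)$ of them involve incomplete curves, and a sum over one parity is half the integral up to $O(n^{-2})$. Taking $\varphi=1$ shows that the rows of $K^-$ sum to at most $1$. For each fixed $\sigma$,
\begin{equation}\label{Lambda}
\sum_{n'}K^\pm(n,n')\,n'^{\,\sigma}=\Lambda(\sigma)\,n^\sigma\big(1+O(1/n)\big),\qquad
\Lambda(\sigma)=p\left(\frac{3\sinh((\sigma-1)\ln3)}{4(\sigma-1)}\right)^2 .
\end{equation}
The function $\Lambda$ increases with $|\sigma-1|$ from $\Lambda(1)=p\omega^2<1$. It equals $1$ at $\sigma=1\pm z$, where $z$ is given by (\ref{z}) if $p=\frac13$. If $p=1$ the roots are $0$ and $2$, and in case (C) we read $z=1$ from now on. The two roots are the source of the exponents. Climbing to level $t$ will cost $t^{-1-z}$, and descending from it without being absorbed will cost $t^{1-z}$.

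To prove this, fix a large threshold $n_*$. The \emph{excursion} from a left arrival $x$ of level at least $n_*$ is the sequence $x,Gx,\ldots$, continued while the particle survives and the level stays at least $n_*$. Let $\Sigma$ be the sum of its levels. Let $\mathcal D$ be the event that it ends by descending, that is, at a surviving arrival $x_*$ of level below $n_*$. Put $\|\varphi\|=\max\{\overline\varphi(m):n_*/10\le m<n_*\}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For every left standard curve $W$ of level $n\ge n_*$, every $\varphi\ge0$ and every $t\ge1$,}
\begin{align}
\int_W\mathbf 1_{\mathcal D}\,\varphi(x_*)\,d\xi&\le C\|\varphi\|\,n^{1-z},\label{down}\\
\int_W\mathbf 1_{\{\Sigma>t\}}\,d\xi&\le C\,n^{1+z}t^{-1-z},\label{up}\\
\int_W\mathbf 1_{\{\Sigma>t\}}\mathbf 1_{\mathcal D}\,\varphi(x_*)\,d\xi&\le C\|\varphi\|\,n^{1+z}t^{-2z}.\label{updown}
\end{align}

\noindent\emph{Proof.} Normalise $\|\varphi\|=1$. Let $V(n)=n^{1-z}-n^{1/2-z}$. Since $\Lambda(\frac12-z)>1$, equation (\ref{Lambda}) gives $K^+V\le V$ for $n\ge n_*$. Also $V\ge c$ on $[n_*/10,n_*)$. By (\ref{K}) and induction on $j$, descents taking at most $j$ steps contribute at most $CV(n)$, with $C$ independent of $j$. Letting $j\to\infty$ proves (\ref{down}).

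Let $u(n,t)$ be the supremum of the integral in (\ref{up}) or (\ref{updown}), and let $\beta=1+z$ or $2z$ respectively. For any fixed $\varepsilon>0$ the required bound holds when $n>\varepsilon t$, trivially in the first case and by (\ref{down}) in the second. When $n\le\varepsilon t$,
\[
u(n,t)\le\sum_{n'\ge n_*}K^+(n,n')\,u(n',t-n).
\]
Take $\varepsilon\le1/80$, and for $n\le20\varepsilon t$ define
\[
V(n,t)=n^{1+z}t^{-\beta}\big[1+n^{-1/2}-(n/t)^{1/2}\big].
\]
The bracket lies between $\frac12$ and $2$. If $n\le\varepsilon t$, all the pairs $(n',t-n)$ above lie in the domain of $V$, and by (\ref{Lambda})
\[
\sum_{n'}K^+(n,n')V(n',t-n)=n^{1+z}t^{-\beta}\Big[1+\Lambda(z+\tfrac12)n^{-1/2}-\Lambda(z+\tfrac32)(n/t)^{1/2}+O\Big(\frac1n+\frac nt\Big)\Big].
\]
Since $\Lambda(z+\frac12)<1<\Lambda(z+\frac32)$, this is at most $V(n,t)$ if $n_*$ is large and $\varepsilon$ is small. We already have $u\le CV$ for $\varepsilon t<n\le20\varepsilon t$. Induction on $\lfloor t\rfloor$ extends this, with the same $C$, to $n_*\le n\le\varepsilon t$. \hfill$\square$
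\medskip

We also need to know that a trajectory which has descended seldom climbs again. Arguments of this kind remove logarithms from correlation bounds in \cite{CZ08,BK}. Components of $F^kW$ are cut at the boundaries of cells, and both collision coordinates vary by $O(1/m)$ on a cell of level $m$. A component of level at least $m$ therefore has length $O(1/m)$. Let $\varphi_t$ be the indicator that one of the next $C\ln t$ arrivals has level above $t^{1/2}$. On the finitely many cells that enter $\|\cdot\|$, standard curves have bounded curvature and $d\xi$ is comparable to length. So (G) gives
\begin{equation}\label{again}
\|\varphi_t\|\le Ct^{-q/2}\ln t .
\end{equation}

We can now prove the upper bounds in (B). Consider trajectories that enter through $H_2$ and have $T>t$. By (E), after discarding flux $O(t^{-10})$ we may assume that they have at most $C\ln t$ arrivals. Visits next to high flights miss $H_2$, and consecutive high levels differ by a factor of at most $3+o(1)$. Three things follow. The levels of the left arrivals sum to at least $ct$. Each maximal excursion starts at a level in $[n_*,10n_*]$. Each excursion ends by descending, except possibly the last excursion of a trajectory leaving through $H_1$.

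Left arrivals outside excursions have total level $O(\ln t)$. Hence either one excursion has $\Sigma>ct$, or two have $\Sigma>t/\ln^2t$. In each case mark the arrival at which the first such excursion starts. We bound the measure of the marked arrivals by applying Lemma 2 to the lines $\eta=\text{const}$ in the cells of level at most $10n_*$.

The first alternative has flux $O(t^{-1-z})$ by (\ref{up}). If the exit is $H_2$, it has flux $O(t^{-2z})$ by (\ref{updown}) with $\varphi=1$. In the second alternative the first excursion descends and the later one exceeds level $t^{1/2}$, so $\varphi_t(x_*)=1$. By (\ref{updown}) and (\ref{again}) its flux is at most
\[
C(t/\ln^2t)^{-2z}\,t^{-q/2}\ln t=o(t^{-2z}).
\]
This proves the bounds on $\Phi_{21}=\Phi_{12}$ and $\Phi_{22}$ in (\ref{B}).

The lower bounds rest on a minimum principle.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $p=\frac13$, let $n_*$ be sufficiently large and let $u\ge0$.}

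(a) \emph{If $u\ge K^-u$ for $n\ge n_*$ and $u>0$ on $[n_*/10,n_*)$, then $u(n)\ge cn^{1-z}$ for $n\ge n_*$.}

(b) \emph{If $u\ge K^-u$ for $n_*\le n<t$, then $u(n)\ge c\,(n/t)^{1+z}\min_{t\le m\le10t}u(m)$ for $2n_*\le n<t$.}

\medskip\noindent\emph{Proof.} Use $V=n^{1-z}+n^{1/2-z}$ in (a) and $V=n^{1+z}-n_*^{1/2}n^{1/2+z}$ in (b). In both cases (\ref{Lambda}) gives $K^-V>V$ for $n\ge n_*$.

In (a) choose $\lambda>0$ with $\lambda V\le u$ on $[n_*/10,n_*)$. In (b) we may assume that the minimum is positive, and we let $\lambda$ be that minimum times $(10t)^{-1-z}$. Then $\lambda V\le u$ on $[t,10t]$, and also below $n_*$, where $V<0$.

Suppose that $\lambda V-u$ has a positive supremum. It is attained, because $V\to0$ in (a) and the range is finite in (b). At the maximum point $\lambda V-u<K^-(\lambda V-u)$, which is impossible because the rows of $K^-$ sum to at most $1$. So $u\ge\lambda V$. In (b) it remains to note that $V\ge n^{1+z}/4$ for $n\ge2n_*$. \hfill$\square$
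\medskip

To apply this we need one connection between the high levels and $H_2$. Assume $h_1\le1$. The inequality for $K^-$ counts only trajectories that avoid the upper right junction, so it and Lemma 3 hold above a level independent of $h_1$. Fix $n_1$ far above that level.

A flight with $\xi=\eta=\frac12$ meets both semicircles at right angles and retraces itself. Take the one of level $n_1$ that meets the right semicircle near the lower junction. It gives a fixed point of $G$ in a left cell $B$. By Lemma 1, the branch of $G$ through this point stretches part of each full curve in $B$ onto a full curve in $B$, with expansion of order $n_1^2$. By time reversal it contracts in the transverse direction. The fixed point is thus a saddle. By the inclination lemma, the images of full curves under this branch converge uniformly to its local unstable manifold, and any standard curve crossing its local stable manifold eventually covers a full curve.

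By (D), the local unstable manifold contains a point whose orbit reaches the interior of $H_2$ without meeting a junction. \textbf{The smallness condition in (B) is that $H_1$ should miss this one finite orbit.} An open set around the point then escapes through $H_2$. By time reversal, an open set meeting the local stable manifold consists of trajectories that entered through $H_2$. Iterating the branch a fixed number of times gives two conclusions:

(i) on every full curve in $B$, the points escaping through $H_2$ have measure at least $c$;

(ii) a positive flux entering through $H_2$ reaches $B$ on full curves, with density comparable to $d\xi$ on each.

Let $E$ be the set of left arrivals that escape through $H_2$, and put $u=\underline{\mathbf 1_E}$. Then $u\ge K^-u$ by (\ref{K}). Every full left curve of level between $n_1/5$ and $2n_1$ has a surviving full image in $B$: choose an intermediate level of the parity that heads for the lower right junction, and then take $b=1$. So (i) and Lemma 3(a), with $n_*=2n_1$, give $u(n)\ge cn^{1-z}$.

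At each high level, one of the two left cells consists of flights that start from a collision next to the upper right junction. These have just entered through $H_1$. A flight of level at least $t$ lasts longer than $t$, so (\ref{mu}) yields
\begin{equation}
\Phi_{12}(t)\ge c\sum_{n\ge t}n^{-3}n^{1-z}\ge c\,t^{-1-z}.
\end{equation}
Next let $E_t\subset E$ consist of the points that reach a left arrival of level at least $t$ before escaping, and put $u_t=\underline{\mathbf 1_{E_t}}$. Then $u_t\ge K^-u_t$, and $u_t(n)=u(n)$ for $n\ge t$. Lemma 3(b), with $n_*=\lfloor n_1/2\rfloor$, and conclusion (ii) give
\begin{equation}
\Phi_{22}(t)\ge c\,u_t(n_1)\ge c\,t^{-1-z}\,t^{1-z}=c\,t^{-2z}.
\end{equation}

It remains to find the coefficients in (B) and (C), and for this we pass to the escape problem. Let $S(t)$ be the Liouville measure of the states inside the billiard that survive for a further time $t$. By ergodicity almost every state lies on a trajectory from a hole to a hole, so $S(t)=\int_t^\infty\Phi(t')\,dt'$. Since $\Phi$ is monotone, $tS(t)\to A_p$ implies $t^2\Phi(t)\to A_p$. This will prove (C). It will also complete (B), where the other channels are $o(t^{-2})$.

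Let $\tau(x)$ be the time from the arrival $x$ to escape. If $\ell+\tau>t/2$, then either $N>C\ln t$ or one of the first $C\ln t$ levels exceeds $t/\ln^2t$. By (E), (\ref{mu}) and the invariance of $\mu$,
\begin{equation}\label{rough}
\mu(\ell+\tau>t/2)=O(t^{-2}\ln^5t).
\end{equation}
Assign each state to its next arrival. Visits have bounded duration, so by (\ref{rough}) the states inside the caps are negligible, and
\begin{equation}\label{S}
S(t)=\int d\mu\int_0^{\ell}\mathbf 1_{\{t'+\tau>t\}}\,dt'+o(1/t).
\end{equation}
Fix $0<\delta<q/2$. Again by (\ref{rough}), levels $n\le t^{1-\delta}$ contribute $o(1/t)$.

At higher levels let $\tau_1$ be the time until the particle escapes or reaches a left arrival of level below $n_*$. Lemma 2 applies here to right arrivals too, after one use of Lemma 1. If $\tau-\tau_1>t^{3/4}$, then either $N>C\ln t$ or $\varphi_t(x_*)=1$. With $C$ large, the first event contributes $o(1/t)$ to (\ref{S}) by (E) and H\"older's inequality, since $\ell\in L^{3/2}(\mu)$. By (\ref{down}) and (\ref{again}), the second contributes at most
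\[
C\sum_{n>t^{1-\delta}}n^{-2}\,t^{-q/2}\ln t=o(1/t).
\]
We may therefore replace $\tau$ by $\tau_1$ in (\ref{S}), at the cost of shifting $t$ by at most $t^{3/4}$.

Choose $x$ according to $\mu$ in the cell of level $n$ heading for the junction $J$, and let $n\to\infty$. By Lemma 1, any fixed number of successive ratios of flight times converge in law to independent variables $M_1,M_2,\ldots$ with density $3/(8M^2)$ on $[\frac13,3]$. Their mean is $\omega$. The indicators $\chi_k$ of surviving the first $k$ visits converge jointly with them, and are independent of them in the limit. Since $\Lambda(1)<1$, (\ref{K}) and (\ref{Lambda}) show that the part of $\tau_1$ after $k$ round trips has mean at most $C\vartheta^kn+C$, for some $\vartheta<1$. Consequently
\[
\tau_1/\ell\ \longrightarrow\ Z_J=\sum_{k\ge1}\chi_kM_1\cdots M_k\quad\text{in law}.
\]
By (\ref{up}), and since $z\ge1$, the fraction of the cell with $\ell+\tau_1>t/2$ is at most $C\min(1,n^2/t^2)$. This allows dominated convergence in the sum over levels in (\ref{S}). With $\lambda=2n/t$, and $U$ uniform on $(0,1)$ and independent of $Z_J$,
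\begin{equation}
\lim_{t\to\infty}tS(t)=8a^2\sum_J\int_0^\infty\mathbb P\big(\lambda(U+Z_J)>1\big)\frac{d\lambda}{\lambda^2}=8a^2\sum_J\big(\tfrac12+\mathbb EZ_J\big).
\end{equation}
Let $\bar Z_L$ and $\bar Z_R$ be the averages of $\mathbb EZ_J$ over the two left and the two right junctions. Conditioning on the first visit gives
\[
\bar Z_L=\omega(1+\bar Z_R),\qquad \bar Z_R=p\,\omega(1+\bar Z_L).
\]
The limit is therefore $16a^2(1+\bar Z_L+\bar Z_R)=A_p$, and the theorem is proved. \hfill$\square$

The last calculation also solves the escape problem for holes on the semicircles. For a uniform initial distribution of positions and directions, the survival probability is asymptotic to $A_p/[2\pi(4a+\pi)t]$, with $p=\frac13$ in case (B) and $p=1$ in case (C). As a check, $A_0=4a^2(4+3\ln3)$ is the coefficient in (\ref{A}) for $L_+=0$ and $L_-=2a$, where one end absorbs everything.

For time-resolved measurements of the kind proposed in \cite{DG11}, these classical results give two signatures. In case (A), equation (\ref{comb}) shows that the late reflected signal is a train of pulses, spaced by $4r/v$ for radius $r$ and speed $v$, whose widths shrink like $1/t$. In case (B), the signal returning to the injecting hole decays with a different power for each choice of that hole.

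To conclude, the position of one hole selects among three kinds of long-time transport in the stadium. A hole in a straight wall gives one algebraic channel, with exponential decay in the others. Holes away from the straight walls give a total $t^{-2}$ tail whose coefficient depends only on the table. \textbf{A sufficiently short hole ending at a junction gives the three exponents $2$, $1+z$ and $2z$, which depend neither on the length of the stadium nor on the sizes of the holes.} We have not determined the exponential rate in (A), the prefactors of the two anomalous channels in (B), or the division of (\ref{C}) among the channels.

\end{document}
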